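\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\wt}{wt}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\bv}[1]{\mathbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\title{The maximum inversion diameter of planar graphs is six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To invert a vertex set $X$ in an oriented graph is to reverse every arc that has both ends in $X$. The inversion diameter $\diam(\I(G))$ of a graph $G$ is the least $t$ such that any two orientations of $G$ are at most $t$ inversions apart. Havet, H\"orsch and Rambaud showed that the maximum of this parameter over planar graphs lies between $5$ and $12$. Arana, Bellitto, Buffi\`ere, Chuet, Pierron and Reinald raised the lower bound to $6$ with the help of a computer, and Wang and Yang reduced the upper bound to $8$. We prove that the maximum is exactly $6$. The upper bound holds for all graphs with no $K_5$ minor, and we give a proof by hand that a planar graph of treewidth $3$ attains it. We also show that the maximum over bipartite planar graphs is exactly $4$.
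\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph and let $X\subseteq V(G)$. In an orientation of $G$, the \emph{inversion} of $X$ turns around the arcs inside $X$ and leaves the other arcs alone. This operation goes back to \cite{BBBP}, who asked how many inversions are needed to make a tournament acyclic. The resulting parameter, the \emph{inversion number}, has since been studied from the algorithmic side \citep{BSH} and from the extremal side \citep{APSSW,Aubian}.

\cite{HHR} proposed to measure the distance between two arbitrary orientations. They defined the \emph{inversion graph} $\I(G)$ on the set of orientations of $G$ by joining two orientations that differ by one inversion. Its diameter $\diam(\I(G))$ is the \emph{inversion diameter} of $G$. They obtained the following bounds.

\begin{theorem}[\cite{HHR}]\label{thm:HHR}
Let $G$ be a graph with at least one edge.
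\begin{enumerate}
\item If $G$ has maximum degree $\Delta$, then $\diam(\I(G))\le 2\Delta-1$.
\item If $G$ has treewidth $k$, then $\diam(\I(G))\le 2k$.
\item If $G$ is planar, then $\diam(\I(G))\le 12$. Some planar graph has inversion diameter at least $5$.
\end{enumerate}
\end{theorem}

Each item raises the question of the best possible bound. For the first, \cite{HHR} conjectured that the answer is $\Delta$, and \cite{WWYL} verified this for $\Delta=3$. For the second, \cite{WWYL} showed that $2k$ is attained for every $k$. They also showed that the maximum over outerplanar graphs is $4$. The planar case has been narrowed from both sides.

\begin{theorem}[\cite{ABBCPR}]\label{thm:Arana}
Some planar graph has inversion diameter at least $6$.
\end{theorem}

\begin{theorem}[\cite{WY}]\label{thm:WY}
A graph with acyclic chromatic number $k$ has inversion diameter at most $2k-2$. In particular, every planar graph has inversion diameter at most $8$.
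\end{theorem}

The planar bound in Theorem~\ref{thm:WY} uses the acyclic $5$-colouring theorem of \cite{Borodin}. Both the number $5$ and the bound $2k-2$ are sharp, so this route cannot go below $8$. We take a different route and settle the planar case.

\begin{theorem}\label{thm:main}
If $G$ is planar, or more generally has no $K_5$ minor, then $\diam(\I(G))\le 6$.
\end{theorem}

By Theorems~\ref{thm:Arana} and~\ref{thm:main}, \emph{the maximum inversion diameter of a planar graph is exactly $6$}. The published proof of Theorem~\ref{thm:Arana} has a step that is checked by computer. We give a short proof by hand, with a graph of treewidth $3$.

\begin{theorem}\label{thm:lower}
There is a planar graph of treewidth $3$ whose inversion diameter is $6$.
\end{theorem}

Thus planar graphs, graphs of treewidth $3$ and graphs with no $K_5$ minor all have the same maximum. Together with the results of \cite{WWYL} for treewidth $1$ and $2$, this shows that the maximum over graphs with no $K_t$ minor is $2t-4$ for $t=3,4,5$. Theorem~\ref{thm:main} also confirms the conjecture $\diam(\I(G))\le\Delta$ for graphs with no $K_5$ minor and $\Delta\ge6$.

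The proof of Theorem~\ref{thm:main} uses the viewpoint of \cite{ABBCPR}, who bound the inversion diameter through homomorphisms to a fixed $2$-edge-coloured graph. Our target is the set of vectors of odd weight in $\F^6$, with pairs coloured by their scalar product. Up to switching, it is a double cover of the complete graph on $16$ vertices coloured by adjacency in the Clebsch graph. This is a classical object in the theory of two-graphs \citep{Seidel}. The main step is to show that every planar instance maps to it. We use Gallai's theorem on disjoint paths, in the dual graph, to find a switching that leaves no triangle in the first colour. The instance can then be encoded as an uncoloured triangle-free planar graph, and such graphs are known to map to the Clebsch graph. That last fact, and hence Theorem~\ref{thm:main}, depends on the four-colour theorem.

For triangle-free planar graphs, the known bounds were $4$ from below \citep{ABBCPR} and $7$ from above \citep{WY}. Theorem~\ref{thm:main} replaces $7$ by $6$, and the exact value remains open. For bipartite planar graphs the exact value follows quickly from a known theorem on signed graphs.

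\begin{theorem}\label{thm:bip}
The maximum inversion diameter of a bipartite planar graph is $4$.
\end{theorem}

Section~\ref{sec:prelim} fixes notation and states the results that we quote. Sections~\ref{sec:main}, \ref{sec:lower} and~\ref{sec:bip} prove Theorems~\ref{thm:main}, \ref{thm:lower} and~\ref{thm:bip}, in this order.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, except that the dual of a plane graph may have parallel edges. A \emph{triangulation} is a plane graph in which every face is bounded by a triangle. We say that $G$ is obtained by \emph{pasting} $G_1$ and $G_2$ along $K$ if $G=G_1\cup G_2$ and $K=G_1\cap G_2$ is a complete graph.

The space $\F^t$ carries the standard scalar product, which is nondegenerate. We write $\zero$ and $\one$ for its all-zero and all-one vectors, $\mathcal{L}(\bv{x}_1,\dots,\bv{x}_k)$ for a linear span, and $\bv{U}^\perp$ for the orthogonal space of a subspace $\bv{U}$. The \emph{weight} $\wt(\bv{x})$ is the number of nonzero coordinates of $\bv{x}$. A vector is \emph{odd} or \emph{even} according to the parity of its weight. We often use the identity
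\[
\bv{x}\cdot\bv{x}=\bv{x}\cdot\one=\wt(\bv{x})\bmod 2 .
\]

We follow the terminology of \cite{WWYL}. A \emph{labelling} of $G$ is a map $\pi\colon E(G)\to\F$. A \emph{$t$-dim vector assignment respecting $\pi$} is a map $f\colon V(G)\to\F^t$ with $f(u)\cdot f(v)=\pi(uv)$ for all $uv\in E(G)$. When $f$ is clear, we write $\bv{u}$ for $f(u)$. If $\pi$ marks the edges on which two orientations differ, then the $t$ coordinates of $f$ describe $t$ sets whose inversions take one orientation to the other. This gives the following reformulation.

\begin{proposition}[\cite{HHR}]\label{prop:vector}
Let $t$ be a positive integer. A graph $G$ satisfies $\diam(\I(G))\le t$ if and only if every labelling of $G$ is respected by some $t$-dim vector assignment.
\end{proposition}

Given a labelling $\pi$ and a map $\sigma\colon V(G)\to\F$, the \emph{switching} of $\pi$ by $\sigma$ is the labelling
\[
\pi^\sigma(uv)=\pi(uv)+\sigma(u)+\sigma(v).
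\]
Two labellings are switchings of each other exactly when they have the same sum on every cycle. In a triangulation it suffices to compare the sums on the faces, because the face boundaries span the cycle space.

Let $\mathcal{E}$ be the set of the $16$ even vectors of $\F^5$. The \emph{Clebsch graph} has vertex set $\mathcal{E}$, and $\bv{x},\bv{y}$ are adjacent when $\wt(\bv{x}+\bv{y})=4$.

\begin{theorem}[\cite{Naserasr,NY24}]\label{thm:clebsch}
Every triangle-free planar graph has a homomorphism to the Clebsch graph. That is, there is a map $h$ from its vertex set to $\mathcal{E}$ such that $\wt(h(u)+h(v))=4$ for every edge $uv$.
\end{theorem}

\cite{Naserasr} derived this from an unpublished theorem of \cite{Guenin} on edge-colouring planar multigraphs. A direct proof, in the equivalent language of packing signatures, was published by \cite{NY24}. The bipartite counterpart has a similar history. It is usually stated by saying that every signed bipartite planar simple graph maps to the signed graph $(K_{4,4},M)$, whose negative edges form a perfect matching. In our notation it reads as follows.

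\begin{theorem}[\cite{NRS,NY23}]\label{thm:K44}
Let $\pi$ be a labelling of a bipartite planar graph $G$. There are maps $\sigma\colon V(G)\to\F$ and $c\colon V(G)\to\{1,2,3,4\}$ such that, for every edge $uv$, we have $\pi^\sigma(uv)=1$ if and only if $c(u)=c(v)$.
\end{theorem}

We also need two classical theorems. For a vertex set $T$, a \emph{$T$-path} is a path whose two ends are distinct vertices of $T$.

\begin{theorem}[\cite{Gallai}; see {\citealp[Chapter~73]{Schrijver}}]\label{thm:gallai}
Let $D$ be a multigraph and let $T\subseteq V(D)$. The maximum number of vertex-disjoint $T$-paths in $D$ equals
\[
\min_{S\subseteq V(D)}\Bigl(|S|+\sum_{C}\bigl\lfloor |V(C)\cap T|/2\bigr\rfloor\Bigr),
\]
where $C$ runs over the components of $D-S$.
\end{theorem}

Let $V_8$ be the cubic graph obtained from an $8$-cycle by joining opposite vertices.

\begin{theorem}[\cite{Wagner}]\label{thm:wagner}
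Every edge-maximal graph with no $K_5$ minor and at least four vertices can be built from triangulations and copies of $V_8$ by repeated pasting along edges and triangles.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We prove a stronger statement, which is preserved by pasting. In this section $\one$ is the all-one vector of $\F^6$. Note that it is even.

\begin{definition}\label{def:good}
Two vectors of $\F^6$ are \emph{twins} if their sum is $\zero$ or $\one$. A $6$-dim vector assignment is \emph{good} if all its vectors are odd and no two adjacent vertices receive twins. A graph is \emph{good} if each of its labellings is respected by a good assignment.
\end{definition}

Subgraphs of good graphs are good, and good graphs have inversion diameter at most $6$ by Proposition~\ref{prop:vector}. We first treat triangulations in which every triangle bounds a face. The next lemma supplies the switching that we need.

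\begin{lemma}\label{lem:switch}
For every labelling $\pi$ of a triangulation $G$, there is a map $\sigma\colon V(G)\to\F$ such that no face has all three edges labelled $1$ by $\pi^\sigma$.
\end{lemma}

\begin{proof}
Let $D$ be the dual of $G$, and let $T\subseteq V(D)$ be the set of faces on which $\pi$ has sum $1$. Each edge lies on two faces, so $|T|$ is even. The multigraph $D$ is cubic. It is $3$-edge-connected, since its minimal edge cuts correspond to cycles of the simple graph $G$.

We check that the minimum in Theorem~\ref{thm:gallai} is at least $|T|/2$. For $S=\emptyset$ the expression equals $|T|/2$. Let $S\ne\emptyset$, and let $r$ be the number of components of $D-S$. Each component sends at least three edges to $S$, and at most $3|S|$ edges meet $S$. Hence $r\le|S|$, and
\[
|S|+\sum_C\bigl\lfloor |V(C)\cap T|/2\bigr\rfloor\ \ge\ |S|+\frac{|T|-|S|-r}{2}\ \ge\ \frac{|T|}{2}.
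\]
So $D$ has $|T|/2$ vertex-disjoint $T$-paths. Every vertex of $T$ is then an end of one of them.

Define $\tau\colon E(G)\to\F$ by giving label $1$ to exactly those edges whose duals lie on these paths. A face in $T$ has one edge with $\tau=1$. A face outside $T$ has zero or two such edges. In particular, no face has three. Moreover, $\tau$ and $\pi$ have the same sum on every face, so $\tau=\pi^\sigma$ for some $\sigma$.
\end{proof}

Theorem~\ref{thm:clebsch} prescribes which pairs go to adjacent vertices of the Clebsch graph. By the standard device of placing two vertices at distance two on a $5$-cycle, we can also prescribe pairs that go to distinct non-adjacent vertices.

\begin{lemma}\label{lem:encode}
Let $\tau$ be a labelling of a planar graph $G$ such that no triangle has all three edges labelled $1$. Then there is a map $h\colon V(G)\to\mathcal{E}$ such that, for every edge $uv$,
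\[
\wt(h(u)+h(v))=
\begin{cases}
4 & \text{if }\tau(uv)=1,\\
2 & \text{if }\tau(uv)=0.
\end{cases}
\]
\end{lemma}

\begin{proof}
Construct $G'$ from $G$ as follows. Keep the edges labelled $1$. Replace each edge $uv$ labelled $0$ by two paths from $u$ to $v$, of lengths $2$ and $3$, with new inner vertices. The graph $G'$ is planar. Each new vertex has just two neighbours, and they are non-adjacent in $G'$. Thus a triangle of $G'$ would be a triangle of $G$ with all labels $1$, and so $G'$ is triangle-free.

Let $h$ be a homomorphism from $G'$ to the Clebsch graph, as given by Theorem~\ref{thm:clebsch}. The edges labelled $1$ satisfy the conclusion. Let $\tau(uv)=0$. In $\F^5$, a sum of two vectors of weight $4$ has weight $0$ or $2$. The path of length $2$ therefore shows that $h(u)+h(v)$ has weight $0$ or $2$. The same fact implies that three vectors of weight $4$ never sum to $\zero$. The path of length $3$ therefore shows that $h(u)+h(v)\neq\zero$.
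\end{proof}

We now turn the map $h$ and the switching $\sigma$ into six inversions.

\begin{lemma}\label{lem:facial}
A triangulation in which every triangle bounds a face is good.
\end{lemma}

\begin{proof}
Let $G$ be such a triangulation and let $\pi$ be a labelling of $G$. Take $\sigma$ from Lemma~\ref{lem:switch}. Then Lemma~\ref{lem:encode} applies to $\tau=\pi^\sigma$ and gives a map $h\colon V(G)\to\mathcal{E}$.

For $\bv{x}\in\mathcal{E}$, let $Q(\bv{x})=\wt(\bv{x})/2 \bmod 2$. The weight of $\bv{x}+\bv{y}$ is $\wt(\bv{x})+\wt(\bv{y})$ minus twice the number of coordinates in which both vectors are $1$. Hence
\begin{equation}\label{eq:Q}
Q(\bv{x}+\bv{y})=Q(\bv{x})+Q(\bv{y})+\bv{x}\cdot\bv{y}\qquad(\bv{x},\bv{y}\in\mathcal{E}).
\end{equation}
The conclusion of Lemma~\ref{lem:encode} gives
\begin{equation}\label{eq:h}
Q(h(u)+h(v))=\pi^\sigma(uv)+1\qquad(uv\in E(G)).
\end{equation}
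For each vertex $v$, put
\[
s(v)=\sigma(v)+Q(h(v))\qquad\text{and}\qquad f(v)=(h(v),1)+s(v)\,\one\in\F^6,
\]
where $(h(v),1)$ is $h(v)$ with a sixth coordinate $1$ appended. The vector $(h(v),1)$ is odd and $\one$ is even, so $f(v)$ is odd. For an edge $uv$, equations \eqref{eq:Q} and \eqref{eq:h} give
\begin{align*}
f(u)\cdot f(v)&=h(u)\cdot h(v)+1+s(u)+s(v)\\
&=Q(h(u)+h(v))+1+\sigma(u)+\sigma(v)\\
&=\pi^\sigma(uv)+\sigma(u)+\sigma(v)=\pi(uv).
\end{align*}
Finally, $f(u)+f(v)$ differs from $(h(u)+h(v),0)$ by a multiple of $\one$, and $h(u)+h(v)$ is nonzero. So $f(u)$ and $f(v)$ are not twins.
\end{proof}

To deal with separating triangles we must align two good assignments on a small clique. By an \emph{isometry} we mean a linear bijection of $\F^6$ that preserves the scalar product and fixes $\one$. Composing a good assignment with an isometry gives a good assignment respecting the same labelling. The next lemma is a special case of Witt's extension theorem, and we include a direct proof.

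\begin{lemma}\label{lem:witt}
Let $K$ be a complete graph on at most three vertices, and let $f$ and $g$ be good assignments of $K$ respecting the same labelling. Then $f=\Phi\circ g$ for some isometry $\Phi$.
\end{lemma}

\begin{proof}
We first record a basic move.
\begin{quote}
$(\ast)$ If $\bv{x},\bv{y}$ are odd and $\bv{x}\cdot\bv{y}=0$, then some isometry sends $\bv{x}$ to $\bv{y}$ and fixes every vector orthogonal to $\bv{x}+\bv{y}$.
\end{quote}
Indeed, $\bv{a}=\bv{x}+\bv{y}$ satisfies $\bv{a}\cdot\bv{a}=\bv{a}\cdot\one=0$. So the linear map $\bv{w}\mapsto\bv{w}+(\bv{w}\cdot\bv{a})\bv{a}$ is an involution that preserves the scalar product and fixes $\one$. It sends $\bv{x}$ to $\bv{y}$ because $\bv{x}\cdot\bv{a}=1$.

We align the vertices $v_1,v_2,\dots$ of $K$ one at a time. Suppose that $f$ and $g$ already agree on $v_1,\dots,v_{i-1}$, and put
\[
\bv{U}=\mathcal{L}(\one,f(v_1),\dots,f(v_{i-1})),\qquad \bv{x}=g(v_i),\qquad \bv{y}=f(v_i).
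\]
It suffices to find an isometry that fixes $\bv{U}$ pointwise and sends $\bv{x}$ to $\bv{y}$. Both $\bv{x}$ and $\bv{y}$ are odd and the labelling is the same, so $\bv{x}+\bv{y}\in\bv{U}^\perp$. If $\bv{x}\cdot\bv{y}=0$, we are done by $(\ast)$.

Let $\bv{x}\cdot\bv{y}=1$. Since $i-1\le2$, every odd vector of $\bv{U}$ is a twin of some $f(v_j)$ with $j<i$. Hence $\bv{x},\bv{y}\notin\bv{U}$. Define a linear form $\lambda$ on $\bv{U}\oplus\mathcal{L}(\bv{x})$ by $\lambda(\bv{x})=0$ and $\lambda(\bv{w})=\bv{x}\cdot\bv{w}$ for $\bv{w}\in\bv{U}$. If $\bv{y}$ lies in this space, then $\bv{x}+\bv{y}\in\bv{U}$, and so
\[
\lambda(\bv{y})=\lambda(\bv{x}+\bv{y})=\bv{x}\cdot(\bv{x}+\bv{y})=1+1=0 .
\]
Whether or not $\bv{y}$ lies in this space, we can therefore extend $\lambda$ to $\F^6$ so that $\lambda(\bv{y})=0$.

By nondegeneracy, $\lambda$ is the scalar product with some vector $\bv{z}$. Then $\bv{z}\cdot\bv{x}=\bv{z}\cdot\bv{y}=0$, and both $\bv{z}+\bv{x}$ and $\bv{z}+\bv{y}$ lie in $\bv{U}^\perp$. As $\one\in\bv{U}$, the vector $\bv{z}$ is odd. Applying $(\ast)$ twice, we send $\bv{x}$ to $\bv{z}$ and then $\bv{z}$ to $\bv{y}$, while fixing $\bv{U}$ pointwise.
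\end{proof}

\begin{lemma}\label{lem:paste}
If $G$ is obtained by pasting two good graphs along a complete graph on at most three vertices, then $G$ is good.
\end{lemma}

\begin{proof}
Write $G=G_1\cup G_2$ and $K=G_1\cap G_2$, and let $\pi$ be a labelling of $G$. Take good assignments $f_1$ of $G_1$ and $f_2$ of $G_2$ respecting the restrictions of $\pi$. By Lemma~\ref{lem:witt}, there is an isometry $\Phi$ such that $f_1$ and $\Phi\circ f_2$ agree on $K$. Their union is a good assignment of $G$ respecting $\pi$.
\end{proof}

The last lemma takes care of $V_8$.

\begin{lemma}\label{lem:cubic}
Every graph of maximum degree at most $3$ is good.
\end{lemma}

\begin{proof}
Fix a labelling. We assign odd vectors to the vertices one at a time, respecting the labelling and maintaining the following condition. Two assigned vertices do not have twin vectors if they are adjacent or have a common unassigned neighbour.

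Let $v$ be the next vertex, and let $u_1,\dots,u_k$ be its assigned neighbours. Their vectors are odd and no two are twins. A linear relation among $\one,\bv{u}_1,\dots,\bv{u}_k$ must involve an even number of the $\bv{u}_j$, and $k\le 3$. So there is no nontrivial relation. Hence the system
\[
\bv{v}\cdot\one=1,\qquad \bv{v}\cdot\bv{u}_j=\pi(vu_j)\quad(1\le j\le k)
\]
has $2^{5-k}$ solutions $\bv{v}$. To maintain the condition, we must avoid at most $k+2(3-k)=6-k$ pairs of the form $\{\bv{w},\bv{w}+\one\}$. If $k=0$, this excludes at most $12$ of the $32$ solutions. If $k\ge1$, each pair contains at most one solution, since $\one\cdot\bv{u}_1=1$. As $2^{5-k}>6-k$ for $k=1,2,3$, a suitable vector exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that every triangulation is good, by induction on the number of vertices. If all its triangles bound faces, this is Lemma~\ref{lem:facial}. Otherwise some triangle has vertices on both sides. The graph is then obtained by pasting two smaller triangulations along this triangle, and Lemma~\ref{lem:paste} applies. In particular, all planar graphs are good.

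The graph $V_8$ is good by Lemma~\ref{lem:cubic}. Theorem~\ref{thm:wagner} and Lemma~\ref{lem:paste} now show that every edge-maximal graph with no $K_5$ minor and at least four vertices is good. Every graph with no $K_5$ minor is a subgraph of such a graph, so it is good too. By Proposition~\ref{prop:vector}, its inversion diameter is at most $6$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

We build the graph in levels, as \cite{WWYL} do for $k$-trees. The plan of forcing all vectors to be odd is that of \cite{ABBCPR}. In this section $\one$ is the all-one vector of $\F^5$, which is odd. The following fact replaces the computer check.

\begin{lemma}\label{lem:five}
Let $\bv{x},\bv{y}\in\F^5$ be linearly independent even vectors with $\bv{x}\cdot\bv{y}=0$, and let $\bv{W}=\mathcal{L}(\bv{x},\bv{y})$. Then the even vectors of $\bv{W}^\perp$ form $\bv{W}$, and its odd vectors form $\one+\bv{W}$. Any two odd vectors of $\bv{W}^\perp$ have scalar product $1$.
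\end{lemma}

\begin{proof}
The space $\bv{W}^\perp$ has dimension $3$ and contains $\bv{W}$ and $\one$. All vectors of $\bv{W}$ are even and $\one$ is odd, so $\bv{W}^\perp=\bv{W}\cup(\one+\bv{W})$. For $\bv{w},\bv{w}'\in\bv{W}$ we have $(\one+\bv{w})\cdot(\one+\bv{w}')=\one\cdot\one=1$.
\end{proof}

Let $uv$ be an edge and let $a,b,c\in\F$. To attach an \emph{$(a,b,c)$-gadget} to $uv$, first add two new vertices $w,z$ so that $u,v,w,z$ form a $K_4$, with labels
\[
\pi(uw)=\pi(uz)=a,\qquad \pi(vw)=\pi(vz)=b,\qquad \pi(wz)=c .
\]
Then, for each of the four triangles of this $K_4$, add a new vertex joined to the three vertices of the triangle by edges labelled $1$.

Let $G_0$ be a single edge labelled $1$. Obtain $G_{i+1}$ from $G_i$ by attaching all eight gadgets to every edge of $G_i$. A gadget together with its edge $uv$ is planar and has treewidth $3$. Pasting along an edge preserves planarity and treewidth at most $3$. So $G_i$ is planar and has treewidth $3$ for $i\ge1$. Note that every vertex of $G_i$ meets an edge of $G_{i+1}$ labelled $0$.

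\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We show that $G_6$ has the required property. By Theorem~\ref{thm:main} and Proposition~\ref{prop:vector}, it is enough to show that no $5$-dim vector assignment of $G_6$ respects the labelling $\pi$ defined above. Suppose that one does.

\begin{claim}\label{cl:indep}
In every gadget attached to an edge $uv$ of $G_4$, any three of the vectors $\bv{u},\bv{v},\bv{w},\bv{z}$ are linearly independent.
\end{claim}

\begin{proof}
The two ends of an edge of $G_5$ have a common neighbour with each of the four possible pairs of labels. So their vectors are linearly independent. This applies to all six edges among $u,v,w,z$. It remains to see that no three of the four vectors sum to $\zero$. Such a sum has scalar product $1+1+1=1$ with the vector of the vertex joined to that triangle.
\end{proof}

\begin{claim}\label{cl:even}
If $uv$ is an edge of $G_4$ labelled $0$, then $\bv{u}$ or $\bv{v}$ is odd.
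\end{claim}

\begin{proof}
Suppose that both are even, and consider the $(0,0,0)$-gadget on $uv$. By Claim~\ref{cl:indep}, Lemma~\ref{lem:five} applies to $\bv{W}=\mathcal{L}(\bv{u},\bv{v})$, and $\bv{w},\bv{z}\in\bv{W}^\perp\setminus\bv{W}$. So $\bv{w}$ and $\bv{z}$ are odd and $\bv{w}\cdot\bv{z}=1$. This contradicts $\pi(wz)=0$.
\end{proof}

\begin{claim}\label{cl:odd}
Every vertex of $G_2$ has an odd vector.
\end{claim}

\begin{proof}
Suppose that $u\in V(G_2)$ and $\bv{u}$ is even. Choose an edge $uv$ of $G_3$ labelled $0$, and consider the $(0,0,1)$-gadget on it. The edges $uv,uw,uz$ belong to $G_4$ and have label $0$. By Claim~\ref{cl:even}, the vectors $\bv{v},\bv{w},\bv{z}$ are odd.

Put $\bv{x}=\bv{w}+\bv{z}$. This vector is even. It is orthogonal to $\bv{u}$ and $\bv{v}$, and also $\bv{x}\cdot\bv{w}=1+1=0$. By Claim~\ref{cl:indep}, the vectors $\bv{u}$ and $\bv{x}$ are linearly independent. Now $\bv{v}$ and $\bv{w}$ are odd vectors of $\mathcal{L}(\bv{u},\bv{x})^\perp$, so Lemma~\ref{lem:five} gives $\bv{v}\cdot\bv{w}=1$. This contradicts $\pi(vw)=0$.
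\end{proof}

Finally, consider the $(1,1,1)$-gadget on the edge $uv$ of $G_0$. The vectors $\bv{u},\bv{v},\bv{w},\bv{z}$ are distinct by Claim~\ref{cl:indep} and odd by Claim~\ref{cl:odd}. All scalar products among them, including squares, equal $1$. Therefore $\bv{u}+\bv{v}$ and $\bv{u}+\bv{w}$ are linearly independent even vectors, orthogonal to each other and to all four of $\bv{u},\bv{v},\bv{w},\bv{z}$. By Lemma~\ref{lem:five}, these four vectors make up the set $\one+\mathcal{L}(\bv{u}+\bv{v},\bv{u}+\bv{w})$. So one of them equals $\one$.

The corresponding vertex lies in $G_1$, so it meets an edge of $G_2$ labelled $0$. The other end of that edge has a vector orthogonal to $\one$, that is, an even vector. This contradicts Claim~\ref{cl:odd}.
\end{proof}

\section{Proof of Theorem~\ref{thm:bip}}\label{sec:bip}

As in Lemma~\ref{lem:facial}, a switching can be realised by adding an even all-one vector to odd vectors.

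\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Let $\pi$ be a labelling of a bipartite planar graph $G$, and take $\sigma$ and $c$ from Theorem~\ref{thm:K44}. Let $\bv{e}_1,\dots,\bv{e}_4$ be the standard basis of $\F^4$, and put $f(v)=\bv{e}_{c(v)}+\sigma(v)\one$. In $\F^4$ we have $\one\cdot\one=0$. So for every edge $uv$,
\[
f(u)\cdot f(v)=\bv{e}_{c(u)}\cdot\bv{e}_{c(v)}+\sigma(u)+\sigma(v)=\pi^\sigma(uv)+\sigma(u)+\sigma(v)=\pi(uv).
\]
Hence $\diam(\I(G))\le4$ by Proposition~\ref{prop:vector}.

For the lower bound, start with $K_{2,4}$ with parts $\{u_1,u_2\}$ and $\{w_1,\dots,w_4\}$. Draw it in the plane so that $u_1w_3u_2w_4$ bounds a face. Inside this face add two vertices $u_3,u_4$, each joined to $w_3$ and $w_4$. The result is bipartite and planar. Give an edge $u_iw_j$ label $1$ exactly when $i=j$. In any vector assignment respecting this labelling, the $4\times4$ matrix $(\bv{u}_i\cdot\bv{w}_j)$ is lower triangular with ones on the diagonal. It has rank $4$, so the assignment has dimension at least $4$.
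\end{proof}

\end{document}
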